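\documentclass[11pt, reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{enumitem}
\usepackage{amsmath, amssymb, mathtools, mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\FinSet}{\mathbf{FinSet}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Bij}{Bij}
\DeclareMathOperator{\ind}{Ind}
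\DeclareMathOperator{\pro}{Pro}
\renewcommand{\theta}{\vartheta}

\title{Left Exact Presheaves and Homomorphism Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lov\'asz (1967) proved that a finite graph can be recovered from the numbers of homomorphisms into it from finite graphs. Reggio (2021) extended this to objects of finite type in a category with a suitable dense subcategory, thereby covering infinite structures such as finitely branching trees.

We give a short proof of Reggio's theorem. Homomorphism counts determine the number of solutions of any finite system of equations and inequations, and any finite part of the definition of a natural injection is such a system. Compactness then produces the isomorphism. The factorisation system and the separability hypothesis in the original statement turn out to be unnecessary.
\end{abstract}

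\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Lov\'asz~\cite{Lovasz1967}, two finite relational structures that receive equally many homomorphisms from each finite structure are isomorphic. Versions for \emph{locally finite} categories, those whose hom-sets are all finite, are due to Lov\'asz~\cite{Lovasz1972}, Pultr~\cite{Pultr1973}, Isbell~\cite{Isbell1991}, and Dawar, Jakl and Reggio~\cite{DJR2021}. Reggio~\cite[Theorem~5.10]{Reggio2021} went beyond this setting. In his theorem, morphisms are counted only from the objects of a dense subcategory, and only these hom-sets need to be finite. It applies to finitely branching trees and, dually, to topologically finitely generated profinite algebras.

Reggio's proof has three stages. First, the theory of polyadic sets and their Stirling kernels, together with an inclusion-exclusion lemma from~\cite{DJR2021}, converts counts of morphisms into counts of embeddings. Next, an inverse limit argument yields embeddings between the two objects in both directions. Finally, the self-embeddings of an object are shown to form a compact topological monoid, which is a group by a lemma of Numakura~\cite{Numakura1952}. Two later works treat related statements. Fujino and Matsumoto~\cite{FM2022} give a short inclusion-exclusion proof of a counting theorem for locally finite categories. Darn\'e~\cite{Darne2026} treats profinite completions of algebras, passing from homomorphism counts to finite quotients and then arguing as Dixon, Formanek, Poland and Ribes~\cite{DFPR1982} do for groups. We know of no other proof of the general theorem.

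The purpose of this note is to prove that theorem directly, without passing through embeddings or quotients. We show that two left exact presheaves of finite sets are naturally isomorphic as soon as their values have the same cardinalities (Theorem~\ref{t:presheaves}). Two such presheaves $F$ and $G$ have equally many solutions to every finite system of equations and inequations. One of these systems says `the unknown is an injection out of $F$, natural for finitely many given morphisms'. The identity solves it in $F$, so it has a solution in $G$, and compactness concludes the argument. The whole proof takes about a page, and the only outside result it uses is Tychonoff's theorem. It needs neither the factorisation system nor the separability hypothesis of~\cite{Reggio2021}.

The two techniques involved are well known. Our counting lemma is inclusion-exclusion over finite colimits, as in \cite[Lemma~12]{DJR2021} and~\cite{FM2022}, written in the form of the deletion-contraction recurrence for chromatic polynomials (see~\cite{Read1968}). The compactness step is the usual one behind Rado's selection principle~\cite{Gottschalk1951}, and compactness is also used in~\cite{DFPR1982,Reggio2021}. The simplification comes from applying the counting to the naturality conditions themselves.

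Section~\ref{s:prelim} fixes terminology. Section~\ref{s:systems} contains the counting lemma and the theorem on presheaves. Reggio's theorem is deduced in Section~\ref{s:counting}, along with its consequences for locally finitely presentable categories, and Section~\ref{s:examples} revisits two of his examples. Appendix~\ref{s:loc-finite}, which is independent of the rest, gives a brief proof of the companion result of~\cite{Reggio2021} on locally finite categories.

\section{Preliminaries and Basic Notions}\label{s:prelim}

Categories are locally small, and our set-theoretic conventions are those of~\cite[\S I.6]{MacLane1998}; see also Remark~\ref{r:size}. Given a presheaf $F\colon\C^\op\to\Set$, a morphism $u\colon c'\to c$ and an element $x\in F(c)$, we write $x\cdot u$ for $F(u)(x)$. Thus $x\cdot(u\circ v)=(x\cdot u)\cdot v$. Presheaves $F$ and $G$ are \emph{pointwise isomorphic} if $|F(c)|=|G(c)|$ for every object $c$.

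\begin{definition}
A presheaf on a category $\C$ with finite colimits is \emph{left exact} if it sends finite colimits in $\C$ to limits in $\Set$.
\end{definition}

We use two instances of this property. Let $F$ be left exact.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If $d$ is a finite coproduct with coprojections $j_i\colon c_i\to d$, then $z\mapsto (z\cdot j_i)_i$ is a bijection $F(d)\to\prod_i F(c_i)$.
\item\label{L2} Given finitely many parallel pairs $u_i,v_i\colon c_i\to d$, let $q\colon d\to e$ be their \emph{joint coequaliser}, i.e.\ the coequaliser of the two induced morphisms $\coprod_i c_i\to d$. Then $w\mapsto w\cdot q$ is a bijection from $F(e)$ onto
\[
\{z\in F(d)\mid z\cdot u_i=z\cdot v_i \text{ for all } i\}.
\]
\end{enumerate}

Now let $\C$ be a full subcategory of a category $\D$. The \emph{nerve} of an object $a\in\D$ is the presheaf
\[
N_a\colon \C^\op\to\Set,\quad c\mapsto\hom_{\D}(c,a).
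\]
Following~\cite{Reggio2021}, we say that $a$ is of \emph{finite $\C$-type} if all the sets $N_a(c)$ are finite. The subcategory $\C$ is \emph{dense} if, for each $a\in\D$, the morphisms $c\to a$ with $c\in\C$ form a colimit cocone over the canonical diagram $\C{\downarrow}a\to\D$. The next fact is standard \cite[\S X.6]{MacLane1998}.

\begin{lemma}\label{l:dense}
If $\C$ is dense in $\D$ and the nerves $N_a$ and $N_b$ are naturally isomorphic, then $a\cong b$.
\end{lemma}
\begin{proof}
A natural isomorphism $\theta\colon N_a\to N_b$ is a cocone with vertex $b$ over the canonical diagram of $a$. So there is $f\colon a\to b$ with $f\circ x=\theta_c(x)$ for all $c\in\C$ and $x\colon c\to a$. In the same way $\theta^{-1}$ gives $g\colon b\to a$. Then $g\circ f\circ x=x$ for all such $x$, whence $g\circ f=\id_a$. Symmetrically, $f\circ g=\id_b$.
\end{proof}

\section{Equations and Inequations}\label{s:systems}

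In this section $\C$ is any category with finite colimits. We count solutions of finite systems in Section~\ref{s:solutions}, and use the count to construct natural isomorphisms in Section~\ref{s:natural}.

\subsection{Counting solutions}\label{s:solutions}

\begin{definition}
A \emph{system} on an object $d\in\C$ is a finite list $\Sigma$ of conditions on an unknown $z$, each of which is
\[
\text{an \emph{equation} } \ z\cdot u=z\cdot v \qquad\text{or}\qquad \text{an \emph{inequation} } \ z\cdot u\neq z\cdot v
\]
for some parallel pair $u,v$ in $\C$ with codomain $d$. For a presheaf $F$ on $\C$, we denote by $\Sol_F(\Sigma)$ the set of those $z\in F(d)$ that satisfy every condition in $\Sigma$.
\end{definition}

\begin{example}
Take $\C=\FinSet$ and $F=\hom(-,k)$, where $k$ is a finite set of colours. An edge of a graph with vertex set $d$ gives a pair of maps $1\to d$, hence an inequation. The solutions of the resulting system are the proper colourings of the graph. In this case, equation~\eqref{eq:del-con} below is the deletion-contraction recurrence.
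\end{example}

\begin{lemma}\label{l:count}
Let $F,G\colon\C^\op\to\FinSet$ be left exact and pointwise isomorphic. Then $|\Sol_F(\Sigma)|=|\Sol_G(\Sigma)|$ for every system $\Sigma$.
\end{lemma}
\begin{proof}
We argue by induction on the number of inequations in $\Sigma$. If there are none, let $d\to e$ be the joint coequaliser of the pairs occurring in~$\Sigma$. By~\ref{L2},
\[
|\Sol_F(\Sigma)|=|F(e)|=|G(e)|=|\Sol_G(\Sigma)|.
\]
Otherwise, pick an inequation in $\Sigma$. Let $\Sigma'$ be obtained by deleting it, and $\Sigma''$ by replacing it with the corresponding equation. A solution of $\Sigma'$ solves exactly one of $\Sigma$ and $\Sigma''$, so
\begin{equation}\label{eq:del-con}
|\Sol_F(\Sigma)|=|\Sol_F(\Sigma')|-|\Sol_F(\Sigma'')|,
\end{equation}
and likewise for $G$. The inductive hypothesis applies to $\Sigma'$ and $\Sigma''$.
\end{proof}

\subsection{Natural isomorphisms}\label{s:natural}

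\begin{theorem}\label{t:presheaves}
If two left exact presheaves $F,G\colon\C^\op\to\FinSet$ are pointwise isomorphic, then they are naturally isomorphic.
\end{theorem}
\begin{proof}
For each $c\in\C$, the set $\Bij(F(c),G(c))$ of bijections $F(c)\to G(c)$ is finite and non-empty. Give it the discrete topology. By Tychonoff's theorem, the product
\[
X\coloneqq\prod_{c\in\C}\Bij(F(c),G(c))
\]
is compact. For a morphism $h\colon c'\to c$ of $\C$, let $X_h$ consist of the families $\theta\in X$ that are \emph{natural for $h$}, meaning that
\[
\theta_{c'}(x\cdot h)=\theta_c(x)\cdot h \quad\text{for all } x\in F(c).
\]
This condition involves at most two coordinates, so $X_h$ is closed. We seek a point lying in every $X_h$. By compactness, it is enough to find a point of $\bigcap_{h\in H}X_h$ for each finite set $H$ of morphisms.

Fix $H$, and let $O$ be the finite set of domains and codomains of its members. Form the finite coproduct
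\[
d\coloneqq\coprod_{c\in O}\ \coprod_{x\in F(c)}c,
\]
with coprojections $j_{c,x}\colon c\to d$. Let $\Sigma$ be the following system on $d$:
\begin{align*}
z\cdot j_{c',\,x\cdot h}&=z\cdot(j_{c,x}\circ h) &&\text{for $h\colon c'\to c$ in $H$ and $x\in F(c)$,}\\
z\cdot j_{c,x}&\neq z\cdot j_{c,y} &&\text{for $c\in O$ and distinct $x,y\in F(c)$.}
\end{align*}
Let $P$ be either $F$ or $G$. By~\ref{L1}, the formula $\theta_c(x)\coloneqq z\cdot j_{c,x}$ identifies the elements $z\in P(d)$ with the families of functions $(\theta_c\colon F(c)\to P(c))_{c\in O}$. The equations of $\Sigma$ say that the family is natural for each $h\in H$, and the inequations say that each $\theta_c$ is injective.

For $P=F$, the identity functions provide a solution. By Lemma~\ref{l:count} there is also a solution for $P=G$. Its components $\theta_c\colon F(c)\to G(c)$ are injections between finite sets of equal size, hence bijections. Choosing arbitrary bijections at the objects outside $O$, we get a point of $\bigcap_{h\in H}X_h$.
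\end{proof}

\begin{remark}\label{r:size}
We have not assumed that $\C$ is small. Under our conventions, the objects of a large category still form a set, so the product $X$ makes sense. Readers who prefer proper classes and global choice can replace Tychonoff's theorem by its usual proof, as follows. Enumerate the objects by ordinals and choose the $\theta_c$ in turn, maintaining this property: for each finite $H$, there are bijections natural for $H$ that agree with the choices made so far. It holds at the start, as shown above. It holds at limit stages because $H$ involves finitely many objects. At a successor stage, one of the finitely many candidates for $\theta_c$ preserves it, since otherwise the union of the finite sets excluding them would already violate it.
\end{remark}

\section{Homomorphism Counting Beyond Locally Finite Categories}\label{s:counting}

\subsection{Dense subcategories}

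We first recall the statement of \cite[Theorem~5.10]{Reggio2021}. It concerns a category $\D$ with a proper factorisation system $(\Q,\M)$ and a full subcategory $\C$ subject to three conditions:
\begin{enumerate}[label=(\roman*)]
\item\label{i} $\C$ is dense in $\D$;
\item\label{ii} finite colimits exist in $\C$, and the inclusion into $\D$ preserves them;
\item the $(\Q,\M)$-image of a morphism between objects of $\C$ lies in $\C$.
\end{enumerate}
An object is called \emph{$\C$-separable} if it is the colimit of a directed diagram in $\C$ such that the colimit cocone lies in $\M$, and every cocone lying in $\M$ induces a morphism in $\M$. Reggio proves the equivalence displayed below for $\C$-separable objects of finite $\C$-type. The following theorem contains his, as it assumes only \ref{i}, \ref{ii} and finite type.

\begin{theorem}\label{t:main}
Let $\C$ be a full dense subcategory of a category $\D$. Suppose that $\C$ has finite colimits and that the inclusion into $\D$ preserves them. If $a,b\in\D$ are of finite $\C$-type, then
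\[
a\cong b \enspace\Longleftrightarrow\enspace |\hom_{\D}(c,a)|=|\hom_{\D}(c,b)| \ \text{ for all } c\in\C.
\]
\end{theorem}
\begin{proof}
The implication from left to right is clear. Finite colimits in $\C$ are colimits in $\D$, and hom-functors send colimits to limits, so the nerves $N_a,N_b\colon\C^\op\to\FinSet$ are left exact. The right-hand side says that they are pointwise isomorphic. They are then naturally isomorphic by Theorem~\ref{t:presheaves}, and $a\cong b$ by Lemma~\ref{l:dense}.
\end{proof}

\subsection{Locally finitely presentable categories}

For a locally finitely presentable category $\A$, write $\A_{\fp}$ for the full subcategory of finitely presentable objects.

\begin{corollary}\label{c:lfp}
Let $\A$ be locally finitely presentable. Two objects $a,b\in\A$ of finite $\A_{\fp}$-type are isomorphic if and only if $|\hom_{\A}(c,a)|=|\hom_{\A}(c,b)|$ for all $c\in\A_{\fp}$.
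\end{corollary}
\begin{proof}
The subcategory $\A_{\fp}$ is closed under finite colimits and is dense \cite[Propositions~1.3 and~1.22]{AR1994}, so Theorem~\ref{t:main} applies.
\end{proof}

This implies \cite[Theorem~5.12]{Reggio2021}, where the counts are required to agree on the larger class of finitely generated objects. Similarly, the next result is \cite[Corollaries~5.13 and~5.14]{Reggio2021} without the hypotheses of closure under strong epimorphic images and under strong subobjects.

\begin{corollary}\label{c:ind-pro}
Let $\C$ be an essentially small category.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\C$ has finite colimits, then objects $a,b$ of the ind-completion $\ind(\C)$ are isomorphic whenever $|\hom(c,a)|=|\hom(c,b)|<\infty$ for all $c\in\C$.
\item If $\C$ has finite limits, then objects $a,b$ of the pro-completion $\pro(\C)$ are isomorphic whenever $|\hom(a,c)|=|\hom(b,c)|<\infty$ for all $c\in\C$.
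\end{enumerate}
\end{corollary}
\begin{proof}
When $\C$ has finite colimits, the nerve functor identifies $\ind(\C)$ with the category of left exact presheaves on $\C$ (see \cite[\S VI.1]{Johnstone1982}). Hence (a) is a restatement of Theorem~\ref{t:presheaves}, and (b) is its dual.
\end{proof}

\section{Examples}\label{s:examples}

Both results in this section are due to Reggio \cite[Theorems~6.1 and~6.3]{Reggio2021}. We indicate how they fit the statements above.

\subsection{Trees}
Consider rooted trees, with the maps that preserve the root and the parent relation. Sending a tree to its sets of nodes at heights $1,2,\dots$ identifies this category with that of presheaves on the chain $1<2<\cdots$. It is therefore locally finitely presentable, and its finitely presentable objects are the finite trees. A finitely branching tree has finitely many nodes at each height, so it receives finitely many morphisms from any finite tree. By Corollary~\ref{c:lfp}, these numbers determine it up to isomorphism among finitely branching trees.

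\subsection{Profinite algebras}
Let $\C$ be a class of finite algebras in some variety, closed under subalgebras and finite products. Then $\C$ has finite limits, and $\pro(\C)$ is equivalent to the category of pro-$\C$ algebras and continuous homomorphisms (cf.\ \cite[\S VI.2]{Johnstone1982}). A continuous homomorphism into a finite discrete algebra is determined by its values on a set of topological generators. Hence a topologically finitely generated pro-$\C$ algebra admits finitely many of them into each member of $\C$. By Corollary~\ref{c:ind-pro}(b), two such algebras for which these numbers agree are isomorphic.

\appendix

\section{Locally Finite Categories}\label{s:loc-finite}

The other counting theorem of Reggio's paper \cite[Theorem~4.3]{Reggio2021} assumes no colimits. It concerns locally finite categories with a proper factorisation system whose posets of quotients are well-founded. For completeness we prove it here, without the well-foundedness assumption. The argument is Lov\'asz' original one~\cite{Lovasz1967}, with the induction run on the size of a hom-set. We claim no novelty for the statement; compare~\cite{Pultr1973,Isbell1991}.

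In a \emph{proper factorisation system} $(\Q,\M)$, the class $\Q$ consists of epimorphisms and $\M$ of monomorphisms. Both contain the isomorphisms and are closed under composition. Every morphism factors, uniquely up to isomorphism, as $m\circ q$ with $q\in\Q$ and $m\in\M$. It follows that a morphism in $\M$ cannot be written as $g\circ q$ with $q\in\Q$ non-invertible. Indeed, if $g=m'\circ q'$ is the factorisation of $g$, then $q'\circ q$ is invertible by uniqueness, so the epimorphism $q$ has a left inverse and is invertible. We write $\M(c,a)$ for the set of morphisms $c\to a$ in $\M$.

\begin{proposition}
Let $\A$ be a locally finite category with a proper factorisation system $(\Q,\M)$. If $|\hom(c,a)|=|\hom(c,b)|$ for all $c\in\A$, then $a\cong b$.
\end{proposition}
\begin{proof}
Call the common value $n(c)$. By unique factorisation,
\begin{equation}\label{eq:sum}
n(c)=\sum_{q\colon c\to d}|\M(d,t)| \qquad\text{for } t\in\{a,b\},
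\end{equation}
where $q$ runs over the $\Q$-morphisms out of $c$, taken up to isomorphism. We show that $|\M(c,a)|=|\M(c,b)|$ by induction on $n(c)$. If both sets are empty, there is nothing to prove. Otherwise, choose $t\in\{a,b\}$ and $m\in\M(c,t)$. For each non-invertible $q\colon c\to d$ in $\Q$, the map
\[
-\circ q\colon\hom(d,t)\to\hom(c,t)
\]
is injective and misses $m$. Hence $n(d)<n(c)$, and so $|\M(d,a)|=|\M(d,b)|$. The two sums in~\eqref{eq:sum} thus agree term by term away from $q=\id_c$. Since they have the same finite total, they agree at $q=\id_c$ too.

Taking $c=a$ gives a monomorphism $f\colon a\to b$. For every $c$, the map $f\circ-\colon\hom(c,a)\to\hom(c,b)$ is an injection between finite sets of equal size, hence a bijection. By the Yoneda Lemma, $f$ is an isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR1994}
J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser., vol.~189, Cambridge University Press, 1994.

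\bibitem{Darne2026}
J.~Darn\'e, \emph{Profinite rigidity and quandle colourings}, preprint, arXiv:2610.06485, 2026.

\bibitem{DJR2021}
A.~Dawar, T.~Jakl, and L.~Reggio, \emph{Lov\'asz-type theorems and game comonads}, Proc. 36th Annual ACM/IEEE Symposium on Logic in Computer Science (LICS), 2021, pp.~1--13; arXiv:2105.03274.

\bibitem{DFPR1982}
J.~D. Dixon, E.~W. Formanek, J.~C. Poland, and L.~Ribes, \emph{Profinite completions and isomorphic finite quotients}, J. Pure Appl. Algebra \textbf{23} (1982), 227--231.

\bibitem{FM2022}
S.~Fujino and M.~Matsumoto, \emph{Lov\'asz's hom-counting theorem by inclusion-exclusion principle}, preprint, arXiv:2206.01994, 2022.

\bibitem{Gottschalk1951}
W.~H. Gottschalk, \emph{Choice functions and Tychonoff's theorem}, Proc. Amer. Math. Soc. \textbf{2} (1951), 172.

\bibitem{Isbell1991}
J.~Isbell, \emph{Some inequalities in hom sets}, J. Pure Appl. Algebra \textbf{76} (1991), 87--110.

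\bibitem{Johnstone1982}
P.~T. Johnstone, \emph{Stone spaces}, Cambridge Stud. Adv. Math., vol.~3, Cambridge University Press, 1982.

\bibitem{Lovasz1967}
L.~Lov\'asz, \emph{Operations with structures}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 321--328.

\bibitem{Lovasz1972}
L.~Lov\'asz, \emph{Direct product in locally finite categories}, Acta Sci. Math. (Szeged) \textbf{33} (1972), 319--322.

\bibitem{MacLane1998}
S.~Mac~Lane, \emph{Categories for the working mathematician}, second ed., Grad. Texts in Math., vol.~5, Springer, 1998.

\bibitem{Numakura1952}
K.~Numakura, \emph{On bicompact semigroups}, Math. J. Okayama Univ. \textbf{1} (1952), 99--108.

\bibitem{Pultr1973}
A.~Pultr, \emph{Isomorphism types of objects in categories determined by numbers of morphisms}, Acta Sci. Math. (Szeged) \textbf{35} (1973), 155--160.

\bibitem{Read1968}
R.~C. Read, \emph{An introduction to chromatic polynomials}, J. Combin. Theory \textbf{4} (1968), 52--71.

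\bibitem{Reggio2021}
L.~Reggio, \emph{Polyadic sets and homomorphism counting}, arXiv:2110.11061, 2021; Adv. Math. \textbf{410} (2022), 108712. Result numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
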